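\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\newtheorem*{corx}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{A sharp bound for covers that destroy stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

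\begin{abstract}
If a stable bundle of rank $r$ on a normal projective variety in characteristic $0$ loses its stability on some cover, then it does so on a cover of degree at most $(2+o(1))r^2$. Our bound is explicit and attained for infinitely many $r$. In characteristic $p$ it holds for all Galois covers without composition factors of Lie type in characteristic $p$. On a curve of genus at least $2$ we determine the ranks and degrees for which the bundles that are stable on \emph{all} separable covers contain a big open subset, and those for which a single cover detects them. Such bundles always exist, but over $\overline{\FF}_2$ they need not be dense.
\end{abstract}

\maketitle

\subsection*{Keywords} Slope stability $\cdot$ \'Etale cover $\cdot$ Finite linear group $\cdot$ Frobenius pullback
\subsection*{Mathematics Subject Classification} 14H60, 14D20, 14H30, 20C25

\section{Introduction}

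Let $X$ be a normal projective variety over an algebraically closed field $k$ of characteristic $p\geq 0$. A stable bundle on $X$ stays semistable on every finite separable cover, but it may cease to be stable. Only the \'etale part of the cover is responsible for this, see \cite[Theorem 1.2]{bdp}.

Wei\ss mann showed that in each rank $r$ a single \'etale cover decides whether a bundle is stable on all Galois covers of degree prime to $p$, see \cite[Theorem 3.11]{w1}. His cover dominates all prime to $p$ \'etale covers of degree at most $rJ(r)$. Here $J(r)$ is Jordan's constant, which is at least $(r+1)!$ in characteristic $0$. The theorem has since been refined to a stratification of the moduli space \cite{w2} and extended to twisted reflexive sheaves \cite{pw}, again for covers prime to $p$.

We address two questions left by these results. How large does a cover have to be in order to destroy stability? And what survives if $p$ is allowed to divide its degree?

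The answer to the first question needs some notation. Call $r$ a \emph{Mersenne rank} if $r=(q-1)\sqrt{q/2}$ for a Mersenne prime $q-1\geq 7$, so $r=14,124,1016,\dots$. Put
\[
\beta(r):=\begin{cases}2r^2+q^2-1 & \text{if $r$ is a Mersenne rank,}\\ 2r(r+1) & \text{otherwise.}\end{cases}
\]
In both cases $\beta(r)=2r^2+O(r^{4/3})$. For a finite group $G$ let $\lambda(G)$ be the largest order of a non-abelian composition factor of Lie type in characteristic $p$, and $\lambda(G):=0$ if there is none. Thus $\lambda(G)=0$ if $p=0$, if $G$ is prime to $p$, or more generally if $G$ is $p$-solvable.

\begin{thmx}\label{thm1}
Let $V$ be a stable reflexive sheaf of rank $r\geq 2$ on $X$ which is not stable on a Galois cover $Y\to X$ with group $G$. Then $V$ is not stable on an intermediate cover $Y'\to X$ of degree at most
\[
\max\{\beta(r),\ 10^{20},\ \lambda(G)\log_2 r\}.
\]
If $G$ is solvable, then degree $2(r^2-1)$ suffices.
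\end{thmx}

The bound is sharp already on curves, see Lemma \ref{lemma-sharp}. If $p\neq 3$, then degree $2r(r+1)$ is needed for $r=(3^n-1)/2$ and every $n\geq 3$. If $p\neq 2$, then degree $\beta(r)$ is needed for every Mersenne rank. The constant $10^{20}$ cannot be replaced by $9.7\cdot 10^{19}$. In particular, in characteristic $0$ the bound $2r(r+1)$ is valid for all large $r$ if and only if there are only finitely many Mersenne primes.

Theorem \ref{thm1} extends the existence of a test cover well beyond the prime to $p$ case.

\begin{corx}
Let $r\geq 2$ and $\Lambda\geq 0$. Among the Galois covers of $X$ whose group satisfies $\lambda(G)\leq\Lambda$ there is an \'etale one, $X_{r,\Lambda}$, with the following property: a vector bundle of rank $r$ which is stable on $X_{r,\Lambda}$ is stable on all of them. In particular, stability on all these covers is an open condition.
\end{corx}

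To allow all covers at once we turn to a smooth projective curve $C$ of genus $g\geq 2$. As in \cite{w1}, a bundle is \emph{separable-stable} if it is stable on every finite separable cover. Let $M^{sep,r,d}_C$ be the set of these bundles in the moduli space $M^{s,r,d}_C$ of stable bundles of rank $r$ and degree $d$. For $p>0$ and $d=0$ its complement is dense by a theorem of Ducrohet and Mehta \cite{dm}. This is the reason for the restriction to prime to $p$ covers in \cite{w1}. It turns out that the obstruction depends on the slope.

\begin{thmx}\label{thm2}
Let $p>0$ and $r\geq 2$. Let $r_0$ be the largest proper divisor of $r$.
\begin{enumerate}[(i)]
\item If $p$ divides the denominator of $d/r$, then the closure of $M^{s,r,d}_C\setminus M^{sep,r,d}_C$ has dimension at most $rr_0(g-1)+1$. In particular, $M^{sep,r,d}_C$ contains a big open subset.
\item Otherwise $M^{s,r,d}_C\setminus M^{sep,r,d}_C$ is dense.
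\item Separable-stability in rank $r$ and degree $d$ can be tested on a single cover of $C$ if and only if $r$ is a power of $p$ and $p\nmid d$.
\end{enumerate}
\end{thmx}

So in case (i) the dimension estimate of \cite[Theorem 4.9]{w1} holds with no restriction on the covers. In case (ii) a dense countable union of closed subsets is removed from the moduli space. Over a countable field it is then not clear that anything remains.

\begin{thmx}\label{thm3}
Let $p>0$ and $r\geq 2$. The set $M^{sep,r,d}_C$ is non-empty and its closure has codimension at most $1$. It is dense in each of the following cases:
\begin{enumerate}[(i)]
\item $k\neq\overline{\FF}_p$;
\item $C$ is general;
\item $r\mid d$, unless $p=r=2$ and $C$ has $2$-rank $0$.
\end{enumerate}
If $k=\overline{\FF}_2$ and $C$ is supersingular of genus $2$, then $M^{sep,2,0}_C$ is not dense.
\end{thmx}

We do not decide density in the remaining cases. These concern special curves over $\overline{\FF}_p$, and either non-integral slopes with denominator prime to $p$, or $p=r=2$ and $g\geq 3$.

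Theorem \ref{thm1} is reduced to finding a \emph{reducible} subgroup of small index in a finite subgroup of $\PGL_e$. The closest result known to us is due to Nikolov and Pyber \cite[Theorem 4]{np}: a finite subgroup of $\GL_e(\mathbb{C})$ has a permutation representation with abelian kernel of degree at most $c_0e^2$, where $c_0<10^{10}$. The point stabilizers there may act irreducibly, so this does not bound the degree of a single destabilizing cover. Like them we pass to primitive groups and use the classification of finite simple groups together with the bounds of Landazuri and Seitz \cite{las}. The sharp constant comes from counting eigenspaces of root subgroups.

For Theorem \ref{thm2} we show that, off a small closed subset, stability is lost only by bundles whose projectivization is \'etale trivializable. For Theorem \ref{thm3} we use that each fibre of Frobenius pullback contains at most one such projectivization.

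In \S2 we translate stability on intermediate covers into group theory. The three theorems are proved in \S3, \S4 and \S5. Only \S3 depends on the classification, and the later sections do not use it.

\subsection*{Notation}
A \emph{cover} is a finite separable dominant morphism of normal varieties. Stability means $\mu$-stability of reflexive sheaves, and covers carry the pulled back polarization. The reflexive pullback of $V$ to $Y$ is written $V_{|Y}$. An open subset is \emph{big} if its complement has codimension at least $2$. Throughout, $C$ is a smooth projective curve of genus $g\geq 2$ with canonical bundle $K$ and function field $\kappa(C)$. Denominators are taken in lowest terms.

\section{First observations}

We start from the decomposition of a stable sheaf on a Galois cover. The Galois group acts projectively on the multiplicity space, and this action carries all the information we need. In particular, we never have to descend a stable summand.

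\begin{lemma}\label{lemma-key}
Let $Y\to X$ be a Galois cover of normal projective varieties with group $G$, and let $V$ be a reflexive sheaf on $X$.
\begin{enumerate}[(i)]
\item If $V$ is stable, then $V_{|Y}\cong\bigoplus_{i=1}^n W_i\otimes U$ for a vector space $U$ and pairwise non-isomorphic stable sheaves $W_i$ of the same slope. If $n\geq 2$, then $V$ is not stable on an intermediate cover $\pi':Y'\to X$ of degree $n$. If moreover $Y\to X$ is \'etale, then $V$ is a direct image under $\pi'$.
\item Assume $V_{|Y}\cong W\otimes U$ with $W$ stable. Let $\rho:G\to\PGL(U)$ be given by the action of $G$ on the algebra $\End(V_{|Y})=\End(U)$. For a subgroup $H\subseteq G$ the sheaf $V_{|Y/H}$ is stable if and only if $\rho(H)$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
A saturated subsheaf is determined by its generic fibre. By Galois descent, the saturated subsheaves of $V_{|Y/H}$ therefore correspond to the $H$-invariant saturated subsheaves of $V_{|Y}$. All slopes get multiplied by $|H|$.

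(i) The decomposition is \cite[Lemma 3.2]{w1}, see \cite[\S2]{pw} for reflexive sheaves. It is also shown there that $G$ permutes the $n$ summands transitively. Let $H$ be the stabilizer of $W_1\otimes U$ and $Y':=Y/H$. Then $W_1\otimes U$ descends to a direct summand $V'$ of $V_{|Y'}$. In the \'etale case, the map $V\to\pi'_*V'$ adjoint to the projection becomes an isomorphism on $Y$.

(ii) The sheaf $W\otimes U$ is semistable. Its non-zero saturated subsheaves of the same slope are the $W\otimes U'$ for subspaces $0\neq U'\subseteq U$. Such a subsheaf is $H$-invariant if and only if $\rho(H)$ fixes $U'$.
\end{proof}

\begin{definition}
Let $\dim U\geq 2$ and let $\Gamma\subset\PGL(U)$ be a finite group. We write $o(\Gamma)$ for the smallest size of an orbit of $\Gamma$ on the non-zero proper subspaces of $U$. This is the smallest index of a reducible subgroup.
\end{definition}

For a Mersenne rank we have $\beta(r)=(q^2+1)(q-1)$. For all $r\geq 2$ we have $2r(r+1)\leq\beta(r)\leq 3r^2$. It follows that $\beta(e)\leq\beta(r)$ whenever $e\geq 2$ divides $r$.

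\section{Proof of Theorem 1}

By Lemma \ref{lemma-key} we have to bound $o(\Gamma)$. We do this first for normalizers of simple groups and then in general.

We will repeatedly use the following remark. A lift to $\GL(U)$ of an element of prime order $\ell$ of $\PGL(U)$ has at least one and at most $\ell$ eigenspaces. They are proper subspaces and depend only on the subgroup generated by the element.

\subsection{Simple groups}

Standard facts on finite simple groups are taken from \cite{atlas}, \cite[Chapter 5]{kl} and \cite{wilson}.

\begin{lemma}\label{lemma-simple}
Let $S\subset\PGL(W)$ be an irreducible finite non-abelian simple group. Let $N$ be its normalizer and $m:=\dim W$.
\begin{enumerate}[(i)]
\item If $S$ is of Lie type in characteristic $p$, then $o(N)\leq |S|$.
\item If $S$ is the Monster, then $o(N)<10^{20}$ and $m>10^5$.
\item In all other cases $o(N)\leq\max\{\beta(m),10^{18}\}$.
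\end{enumerate}
\end{lemma}

\begin{proof}
As $S$ is perfect and irreducible, its centralizer in $\PGL(W)$ is trivial. Hence $N\subseteq\Aut(S)$.

(i) Since $k^*$ is uniquely $p$-divisible, a Sylow $p$-subgroup of $S$ lifts uniquely to $\GL(W)$. Its fixed space is non-zero and proper, and $N$ permutes these fixed spaces.

(ii) The Monster has trivial Schur multiplier and no outer automorphisms, so $N=S$ lifts to $\GL(W)$. It has a class of $97239461142009186000$ involutions, and we take their fixed spaces. In every characteristic $m\geq 196882$, see \cite{gs}.

(iii) We may assume $|\Aut(S)|>10^{18}$.

\emph{Sporadic groups.} Each sporadic group other than the Monster has a class of fewer than $10^{11}$ involutions, and so does ${}^2E_6(2)$. Their outer automorphism groups have order at most $6$. Taking eigenspaces gives $o(N)<10^{18}$.

\emph{Alternating groups.} For $S=A_n$ the eigenspaces of $3$-cycles give
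\[
o(N)\leq 3\binom n3\leq n^3/2.
\]
This suffices unless $n>10^6$ and $m<n^{3/2}/2$. In that range $W$ is the non-trivial composition factor of the permutation module. Indeed, by \cite[Theorem 7]{james} and \cite{wagner}, all other non-trivial irreducible projective representations of $A_n$ have degree at least $n(n-5)/4$. So $m\geq n-2$ and $N=S_n$. The lines spanned by differences of two basis vectors form an orbit of size $\binom n2\leq 2m^2$.

\emph{Groups of Lie type.} Let $S$ be of Lie type over $\FF_q$ in characteristic $\ell\neq p$. The groups already excluded include all those with an exceptional Schur multiplier. They also include all exceptions to the Landazuri--Seitz bounds \cite[Table 5.3.A]{kl}, which supply the lower bounds for $m$ below.

The commutator subgroup of the preimage of $S$ in $\GL(W)$ is a central extension of $S$ by a group of order prime to $\ell$. Every $\ell$-subgroup of $S$ lifts uniquely to this extension, and so acts linearly on $W$.

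Let $R\cong\FF_q$ be a long root subgroup. For unitary groups we mean a group of transvections, and for Suzuki and Ree groups the centre of a Sylow $\ell$-subgroup. Let $\nu$ be the number of $N$-conjugates of $R$. This is the number of its $S$-conjugates, except that graph automorphisms may double it for $\mathrm{Sp}_4(2^a)$, $G_2(3^a)$ and $F_4(2^a)$. Decompose $W=\bigoplus_\chi W_\chi$ according to the characters of $R$. Every $W_\chi$ is a proper subspace, so
\begin{equation}\label{eq-root}
o(N)\leq (q-1)\nu,\qquad\text{and}\qquad o(N)\leq\nu\ \text{ if } W^R\neq 0.
\end{equation}

In each row of the following table the middle entry is at most $2m_0(m_0+1)$. So the first inequality of \eqref{eq-root} settles these groups.
\[
\begin{array}{l|l|l}
S & \text{upper bound for }(q-1)\nu & \text{lower bound $m_0$ for $m$}\\ \hline
\mathrm{PSL}_n(q),\ n\geq 3\text{ or $q$ even} & m_0(q^n-1)/(q-1) & q^{n-1}-1\\
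\mathrm{PSU}_n(q),\ n\geq 3 & (1+1/q)\,m_0(m_0+1) & \lfloor q^n/(q+1)\rfloor\\
\mathrm{Sp}_{2n}(q),\ n\geq 2,\ q\text{ even} & 2(q^{2n}-1) & q^n\\
{}^2G_2(q) & (q^3+1)(q-1) & q(q-1)
\end{array}
\]

Let $S$ be orthogonal of dimension $n\geq 7$, with $q$ odd if $n$ is odd. Long root subgroups correspond to totally singular planes. Hence $(q-1)\nu=a_na_{n-2}/(q^2-1)$, where $a_j\leq q^{j-1}+q^{j/2}$ counts the non-zero singular vectors in dimension $j$. With $x:=q^{2-n/2}$ we have
\[
(q-1)\nu\leq\tfrac43(1+x)^2q^{2n-6}\qquad\text{and}\qquad m\geq(1-x)q^{n-3}.
\]
If $(q-1)\nu>10^{18}$, then $x<10^{-3}$ and therefore $(q-1)\nu\leq 2m^2$.

Let $S=\mathrm{PSp}_{2n}(q)$ with $n\geq 1$ and $q$ odd. Here $m\geq m_0:=(q^n-1)/2$ and
\[
(q-1)\nu=q^{2n}-1=4m_0(m_0+1).
\]
We have to gain a factor $2$. Suppose first that $n\geq 3$. The characters of the abelian unipotent radical of the Siegel parabolic correspond to quadratic forms on $\FF_q^n$. Each such form has an isotropic vector, so each character is trivial on a long root subgroup. Thus $W^R\neq 0$ and $o(N)\leq\nu\leq(q-1)\nu/2$. Now suppose that $n\leq 2$, so that $q\geq 7$. The normalizer of $R$ acts on it by all squares of $\FF_q^*$, so at least three non-trivial characters $\chi$ occur. The subspaces $W_\chi\oplus W_{\chi^{-1}}$ are then proper, and again $o(N)\leq(q-1)\nu/2$.

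Let $S$ be of type $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$ or ${}^2F_4$. Then $S$ contains a subgroup $\FF_q^2$ all of whose $\FF_q$-lines are conjugate to $R$. For ${}^2F_4$ take the centre of the unipotent radical of the parabolic with Levi factor $\GL_2(q)$. For the other types take the product of two long root subgroups at angle $\pi/3$. Every character of $\FF_q^2$ is trivial on some line, so $W^R\neq 0$ and $o(N)\leq\nu$. For ${}^2F_4(q)$ we find
\[
\nu=(q+1)(q^3+1)(q^6+1)\leq q^9(q-1)^2\leq 2m^2.
\]
For the other seven types put $h=3,5,8,11,11,17,29$, respectively. There are fewer than $\frac54q^{2h}$ long root elements, so that
\[
\nu\leq\frac{5q^{2h}}{2(q-1)},\qquad\text{while}\qquad m\geq q^{h-2}(q^2-1).
\]
This gives $\nu<10^{18}$ for $q=2$ and $\nu\leq 2m^2$ for $q\geq 3$.

Finally, let $S=\mathrm{Sz}(q)$. Then $\nu=q^2+1$, $m\geq m_0:=(q-1)\sqrt{q/2}$, and
\[
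(q-1)\nu=2m_0^2+q^2-1\leq 3m_0^2.
\]
By \eqref{eq-root} we may assume $W^R=0$. The cyclic group $T=N_S(R)/C_S(R)$ permutes the $q-1$ non-trivial characters of $R$ simply transitively. Hence $q-1$ divides $m$. There are three cases.
\begin{itemize}
\item If $m>m_0$, then $m\geq m_0+q-1$ and $(q-1)\nu\leq 2m^2$.
\item If $q-1$ is composite, choose a subgroup $1\neq T_0\subsetneq T$. Summing the $W_\chi$ over a $T_0$-orbit gives $o(N)\leq(q-1)\nu/3\leq m^2$.
\item If $m=m_0$ and $q-1$ is prime, then $(q-1)\nu=\beta(m)$.\qedhere
\end{itemize}
\end{proof}

\subsection{A small cover}

\begin{theorem}\label{theorem-orbit}
Let $\Gamma\subset\PGL(U)$ be a finite irreducible group and $e:=\dim U\geq 2$. Then
\[
o(\Gamma)\leq\max\{\beta(e),\ 10^{20},\ \lambda(\Gamma)\log_2e\}.
\]
If $\Gamma$ is solvable, then $o(\Gamma)\leq 2(e^2-1)$.
\end{theorem}

\begin{proof}
Let $\tilde\Gamma\subset\GL(U)$ be the preimage of $\Gamma$. By Clifford's theorem, $U$ is semisimple under every normal subgroup of $\tilde\Gamma$, and $\Gamma$ permutes the isotypic components. If there are several of them, then $o(\Gamma)\leq e$. So assume that $U$ is isotypic under every normal subgroup. Let $A$ be a minimal normal subgroup of $\Gamma$.

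Suppose that $A$ is an elementary abelian $\ell$-group. The centre of its preimage is abelian and normal in $\tilde\Gamma$, so it consists of scalars. This means that the commutator pairing $A\times A\to k^*$ is non-degenerate. Lifts of distinct elements of $A$ are thus eigenvectors with distinct characters for the conjugation action of $A$ on $\End(U)$. Hence $|A|\leq e^2$. The eigenspaces of the subgroups of order $\ell$ of $A$ give
\[
o(\Gamma)\leq\ell\,\frac{|A|-1}{\ell-1}\leq 2(e^2-1).
\]
In particular, this settles the solvable case.

Otherwise $A=S_1\times\dots\times S_t$, where the $S_i$ are non-abelian simple groups permuted transitively by $\Gamma$. Let $\tilde S_i$ be the commutator subgroup of the preimage of $S_i$. These groups commute with each other, because the $S_i$ are perfect. As $U$ is isotypic under their product, it is a multiple of $W_1\otimes\dots\otimes W_t$ for irreducible $\tilde S_i$-modules $W_i$. They have a common dimension $m\geq 2$, and $m^t$ divides $e$.

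Write $U=W_1\otimes U_1$, and let $N$ be the normalizer of $S_1$ in $\PGL(W_1)$. The normalizer of $S_1$ in $\Gamma$ has index $t$ and preserves the algebra $\End(W_1)$ spanned by $\tilde S_1$. So it acts on the subspaces $W'\otimes U_1$, where $W'\subseteq W_1$, through $N$. We obtain
\[
o(\Gamma)\leq t\cdot o(N).
\]
In case (i) of Lemma \ref{lemma-simple} this is at most $\lambda(\Gamma)\log_2e$. In the other two cases we are done if $t=1$. For $t\geq 2$ we have $t\beta(m)\leq 3tm^2\leq 2m^{2t}\leq 2e^2$. Moreover, $t\cdot 10^{18}$ is at most $10^{20}$ if $t\leq 100$, and at most $4^t\leq e^2$ otherwise. For the Monster, $t\cdot10^{20}\leq tm^4\leq 2m^{2t}\leq 2e^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Lemma \ref{lemma-key}. If $n\geq 2$, then a cover of degree $n\leq r$ suffices. If $n=1$, then $\Gamma:=\rho(G)$ is irreducible and $e=\dim U\geq 2$ divides $r$. Also $\lambda(\Gamma)\leq\lambda(G)$. Let $H\subset G$ be the preimage of a reducible subgroup of index $o(\Gamma)$. Then $V$ is not stable on $Y/H$, and Theorem \ref{theorem-orbit} bounds the degree of this cover.
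\end{proof}

\begin{proof}[Proof of the Corollary]
Consider the \'etale covers of $X$ of degree at most $\max\{\beta(r),10^{20},\Lambda\log_2r\}$ whose Galois hull satisfies $\lambda\leq\Lambda$. There are finitely many by \cite[Lemma 2.12]{w1}. Let $X_{r,\Lambda}$ be the compositum of their Galois hulls. Its group is a subdirect product of their groups, so it satisfies $\lambda\leq\Lambda$.

Suppose that a stable bundle is not stable on a Galois cover with $\lambda(G)\leq\Lambda$. Theorem \ref{thm1} provides an intermediate cover $Y'$ on which it is not stable. By \cite[Theorem 1.2]{bdp} it is not stable on the maximal \'etale subcover of $Y'$ either. This subcover is dominated by $X_{r,\Lambda}$.
\end{proof}

\subsection{Sharpness}

\begin{lemma}\label{lemma-sharp}
In each of the following cases there is a stable bundle of rank $r$ on a curve which is stable on all covers of degree less than $\delta$, but not on some \'etale Galois cover with $\lambda(G)=0$:
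\begin{enumerate}[(i)]
\item $p\neq 3$, $r=(3^n-1)/2$ with $n\geq 3$, and $\delta=2r(r+1)$;
\item $p\neq 2$, $r$ is a Mersenne rank, and $\delta=\beta(r)$;
\item $r$ is $196882$ or $196883$, depending on $p$, and $\delta=97239461142009186000$.
\end{enumerate}
If $p=0$, then such a bundle exists on every curve of genus at least $2$.
\end{lemma}

\begin{proof}
Let $S\subset\PGL_r(k)$ be an irreducible finite simple group. There is an \'etale Galois cover of curves $D\to C$ with group $S$, see \cite{serre}. For $p=0$ any $C$ will do, since $S$ is generated by two elements. By Tsen's theorem the induced $\PGL_r$-torsor comes from a vector bundle $V$. Given a cover $C'\to C$, apply Lemma \ref{lemma-key} (ii) to a Galois cover dominating $C'$ and $D$. It shows that $V$ is stable on $C'$ if $\deg(C'/C)<o(S)$. It remains to find $S$ with $\lambda(S)=0$ and $o(S)\geq\delta$.

(i) Take the Weil representation of $\mathrm{PSp}_{2n}(3)$ of degree $r$. Every proper subgroup has index at least $(3^{2n}-1)/2=2r(r+1)$, see \cite[Table 5.2.A]{kl}.

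(ii) We use the description of the subgroups and characters of $S=\mathrm{Sz}(q)$ in \cite{suzuki}. The group has order $q^2\beta(r)$ and a complex representation of degree $r$, which we reduce modulo $p$ if $p>0$. Let $Q\rtimes T$ be a Borel subgroup, and let $R$ be the centre of its Sylow $2$-subgroup $Q$. The irreducible representations of $Q$ that are non-trivial on $R$ have degree $\sqrt{q/2}$. As $T$ is transitive on the $q-1$ non-trivial characters of $R$, the Borel subgroup is irreducible in our representation.

Since $q-1$ is prime, so is $\log_2q$. Hence a proper subgroup of $S$ lying in no Borel subgroup has order at most $4(q+\sqrt{2q}+1)<q^2$. The group $T$ has prime order and acts irreducibly on $R$ and on $Q/R$. So a proper subgroup of $Q\rtimes T$ has order at most $q^2$. Thus every reducible subgroup has index at least $\beta(r)$.

(iii) Take the smallest representation of the Monster. The smallest index of a proper subgroup is $\delta$, see \cite{atlas,wilson}.
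\end{proof}

\section{Proof of Theorem 2}

From now on $p>0$ and $r\geq 2$, and we work on the curve $C$. By \cite[Corollary 2.10]{w1}, separable-stability can be checked on \'etale Galois covers.

\subsection{Projectively finite bundles}

\begin{definition}
A vector bundle $V$ is \emph{projectively finite} if its $\PGL_r$-torsor $\PP(V)$ becomes trivial on an \'etale cover. Equivalently, $\sEnd(V)$ becomes a trivial vector bundle on an \'etale cover.
\end{definition}

A projectively finite bundle of rank at least $2$ is not separable-stable. The next lemma gives a converse off a small closed subset. The alternative between direct images and tensor products is modelled on the one for monodromy representations, see \cite{katz}. The estimate for direct images is that of \cite[Lemma 4.4]{w1}.

\begin{lemma}\label{lemma-structure}
A stable bundle $V$ which is not separable-stable has one of the following forms:
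\begin{enumerate}[(a)]
\item the direct image of a stable bundle under an \'etale cover of degree $n\geq 2$;
\item $E\otimes W'$, where $E$ and $W'$ are stable and $E$ is projectively finite of rank $e\geq 2$.
\end{enumerate}
There is a closed subset $Z_0\subset M^{s,r,d}_C$ of dimension at most $rr_0(g-1)+1$ outside of which every bundle is separable-stable or projectively finite.
\end{lemma}

\begin{proof}
Let $D\to C$ be an \'etale Galois cover on which $V$ is not stable. If $n\geq 2$ in Lemma \ref{lemma-key}, then $V$ is a direct image. Otherwise $V_{|D}\cong W\otimes U$ with $e=\dim U\geq 2$. The subalgebra $\cO_D\otimes\End(U)$ of $\sEnd(V_{|D})$ is Galois invariant, so it descends to an Azumaya subalgebra of $\sEnd(V)$. By Tsen's theorem this is $\sEnd(E)$ for a projectively finite bundle $E$. By Morita equivalence $V\cong E\otimes W'$. In both cases the constituents are stable, since a subbundle contradicting their stability would induce one for $V$.

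There are finitely many \'etale covers of degree $n\mid r$. So the bundles in (a) form a family of dimension at most
\[
(r/n)^2\,n(g-1)+1\leq rr_0(g-1)+1.
\]
In (b) we may assume $0\leq\deg E<e$. If $e=r$, then $V$ is projectively finite. If $e<r$, then $e$ and $r/e$ are at most $r_0\leq r/2$. Twisting $E$ and $W'$ by inverse line bundles does not change $V$. So these bundles form a family of dimension at most
\[
\big(e^2+(r/e)^2\big)(g-1)+2-g\leq rr_0(g-1).
\]
Let $Z_0$ be the closure of the union of these finitely many families.
\end{proof}

The codimension of $Z_0$ is at least $r(r-r_0)(g-1)\geq 2$.

\begin{lemma}\label{lemma-slope}
The slope of a projectively finite bundle has denominator prime to $p$.
\end{lemma}

\begin{proof}
Let $V_{|D}\cong L^{\oplus r}$ for a line bundle $L$ on an \'etale Galois cover with group $G$. The isomorphism class of $L$ is $G$-invariant, and the obstruction to descending $L$ lies in $H^2(G,k^*)$. This is a torsion group on which multiplication by $p$ is bijective. So $L^m$ descends for some $m$ prime to $p$. The descended line bundle has degree $m\mu(V)$.
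\end{proof}

\subsection{Frobenius pullback}

Let $F$ be the absolute Frobenius of $C$. Pullback by $F$ is a morphism between stacks of vector bundles, or of $\PGL_r$-torsors, once the $k$-structure of the target is twisted. The twist does not affect the topology, and we suppress it.

By Cartier descent, $F^*$ is representable and affine. Its fibres are the schemes of \emph{dormant} connections, that is, connections with vanishing $p$-curvature. Let $B:=F_*\cO_C/\cO_C$, so that $\chi(B)=0$. The tangent space at $E$ to the fibre through $E$ is $H^0(B\otimes\mathrm{ad}\,E)$, where $\mathrm{ad}\,E$ is the adjoint bundle. If it vanishes, then $F^*$ is \'etale at $E$.

For $n$ prime to $p$, call $C$ \emph{$n$-ordinary} if $H^0(B\otimes\eta)=0$ for all $n$-torsion line bundles $\eta$. This says that all cyclic \'etale covers of degree dividing $n$ are ordinary. The general curve has this property by \cite{nakajima}.

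\begin{example}\label{example-heisenberg}
Suppose that the denominator $n$ of $d/r$ is prime to $p$. A cyclic permutation matrix and the diagonal matrix of the $n$-th roots of unity generate a subgroup $(\ZZ/n)^2\subset\PGL_n$. So two classes in $H^1(C,\ZZ/n)$ define a $\PGL_n$-torsor. Its degree modulo $n$ is their cup product, which can take any value. We obtain a bundle $H$ of rank $n$ and slope $d/r$ such that $\sEnd(H)$ is a sum of $n$-torsion line bundles. If $C$ is $n$-ordinary, then $F^*$ is \'etale at $H^{\oplus r/n}$ and at its projectivization.
\end{example}

For bundles with trivial determinant the next lemma is \cite[Theorem A.6]{osserman}. Our proof combines Laumon's very stable bundles \cite{laumon} with a properness argument that goes back to \cite{mochizuki} and \cite{lp}.

\begin{lemma}\label{lemma-dominant}
If the denominator of $d/r$ is prime to $p$, then $F^*$ maps the stack of bundles of rank $r$ and degree $d$ dominantly to that of degree $pd$.
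\end{lemma}

\begin{proof}
A stable bundle $E$ is \emph{very stable} if no non-zero $\theta:E\to E\otimes K$ is nilpotent. This is an open condition. We recall why it is non-empty in every characteristic. Consider pairs $(E,\theta)$ with $\theta\neq 0$ nilpotent and with the flag $(\ker\theta^i)_i$ of fixed numerical type. Let $\mathfrak n\subset\mathfrak p\subset\sEnd(E)$ be the nilradical and the parabolic subalgebra of this flag. Deformations are governed by the complex $[\theta,-]:\mathfrak p\to\mathfrak n\otimes K$. This map is generically surjective, because the centralizer of $\theta$ lies in $\mathfrak p$ and has the rank of $\mathfrak p/\mathfrak n$. So the pairs form a smooth stack of dimension
\[
\chi(\mathfrak n\otimes K)-\chi(\mathfrak p)=r^2(g-1).
\]
This is the dimension of the stack of bundles. Since $\theta$ can be scaled, the pairs do not dominate that stack.

The connections on a stable bundle $E$ of degree $pd$ form a torsor under $H^0(\sEnd(E)\otimes K)$. The $p$-curvature of $\nabla+\theta$ is a polynomial of degree $p$ in $\theta$ with leading term $\theta^p$. If $E$ is very stable, then the equations for dormant connections therefore have no solutions at infinity. Thus $F^*$ is proper over the very stable locus, also when the curve varies.

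The stack of pairs $(C,E)$ with $E$ of rank $r$ and degree $pd$ is irreducible. The image of $F^*$ is closed in its very stable locus, and it has non-empty interior by Example \ref{example-heisenberg}. Hence the image contains every very stable bundle on every curve.
\end{proof}

For $d=0$ the following is the theorem of Ducrohet and Mehta \cite{dm}, and we use their method.

\begin{lemma}\label{lemma-dense}
If the denominator of $d/r$ is prime to $p$, then the projectively finite bundles are dense in $M^{s,r,d}_C$.
\end{lemma}

\begin{proof}
First let $k=\overline{\FF}_p$. Choose a power $q$ of $p$ with $qd\equiv d\pmod r$ such that $C$ and a point $x\in C$ are defined over $\FF_q$. Pull back by the $k$-linear $q$-Frobenius of $C$ and twist by a multiple of $x$. This defines a rational self-map $\Phi$ of $M^{s,r,d}_C$ over $\FF_q$, which is dominant by Lemma \ref{lemma-dominant}.

By Hrushovski's theorem \cite{hrushovski,varshavsky}, the points $E$ for which $\Phi(E)$ is a Galois conjugate of $E$ are dense. Such a point is periodic under $\Phi$ and defined over a finite field. Therefore $(F^m)^*\sEnd(E)\cong\sEnd(E)$ for some $m>0$. By \cite{ls}, a bundle fixed by a power of Frobenius is \'etale trivializable. So $E$ is projectively finite.

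For general $k$ choose a valuation ring $R\subset k$ with fraction field $k$ and residue field $\overline{\FF}_p$ over which $C$ has a smooth model. The ring $R$ is strictly henselian. Let $E_0$ be a stable projectively finite bundle on the special fibre. Then $\PP(E_0)$ is given by an \'etale Galois cover and a homomorphism from its group to $\PGL_r(\overline{\FF}_p)$. Both lift to $R$. The stack of vector bundles with the lifted projectivization is smooth over $R$. So $E_0$ is the specialization of a stable projectively finite bundle on $C$. The dimension of a closed subset of the moduli space does not increase under specialization, and the claim follows from the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (i) follows from Lemmas \ref{lemma-structure} and \ref{lemma-slope}. Part (ii) follows from Lemma \ref{lemma-dense}.

(iii) Let $r$ be a power of $p$ and $p\nmid d$. In case (b) of Lemma \ref{lemma-structure} the rank $e$ would be a power of $p$, and it would divide $\deg E$ by Lemma \ref{lemma-slope}. This would give $p\mid d$. So only case (a) occurs. A cover dominating all \'etale covers of degree dividing $r$ then tests separable-stability.

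For all other $(r,d)$ let $f$ be the $p$-part of the denominator of $d/r$. Then $e:=r/f\geq 2$. Write $d/r=a/f+b/e$, where $b/e$ has denominator prime to $p$. There is a separable-stable bundle $W$ of rank $f$ and degree $a$, by (i) if $f>1$.

Let $D\to C$ be any cover. By \cite[Lemma 4.5]{w1} and \cite{bdp}, the bundles that are stable on $D$ form a non-empty open subset of $M^{s,e,b}_C$. By Lemma \ref{lemma-dense} one of them, say $E$, is projectively finite. On a Galois cover that dominates $D$ and trivializes $\PP(E)$, the bundles $E$ and $E\otimes W$ define the same projective representation. By Lemma \ref{lemma-key} (ii), the bundle $E\otimes W$ is stable on $D$ but not separable-stable.
\end{proof}

\section{Proof of Theorem 3}

By Lemma \ref{lemma-structure} we have to find many stable bundles that are not projectively finite. Let $\cP$ be the stack of $\PGL_r$-torsors of degree $d$ modulo $r$. It is smooth and irreducible, and projectivization is a smooth surjection onto it. Let $\cN\subseteq\cP$ be the closure of the set of torsors that are not \'etale trivializable. If $\cN=\cP$, then $M^{sep,r,d}_C$ is dense. In this section, fibres are those of $F^*$ on $\cP$.

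\subsection{Fibres of Frobenius pullback}

\begin{lemma}\label{lemma-dichotomy}
Assume $\cN\neq\cP$. Then a point that is isolated in its fibre is the only point of this fibre. The points that are not isolated in their fibre form a non-empty closed subset of $\cP$ of pure codimension $1$, and this subset is contained in $\cN$.
\end{lemma}

\begin{proof}
Two \'etale trivializable torsors are given by homomorphisms from the group of a common Galois cover to $\PGL_r(k)$. Their isomorphisms are the intertwiners in $\PGL_r(k)$. As $F^*$ raises all matrix entries to the $p$-th power, it is fully faithful on such torsors. Hence every fibre contains at most one \'etale trivializable point. It follows that the non-isolated points lie in $\cN$.

Such points exist. If $E$ is a sum of line bundles whose degrees are far apart, then $\dim\Aut(F^*E)>\dim\Aut(E)$. So the fibre has positive dimension at $\PP(E)$.

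Let $T$ be a connected smooth chart of the target of $F^*$, and let $T'\to T$ be the base change of $F^*$. Then $T'$ is smooth of the same dimension as $T$. The preimage of $\cP\setminus\cN$ is a dense open subset of $T'$ that injects into $T$. So $T'$, if non-empty, is irreducible and $\kappa(T')/\kappa(T)$ is purely inseparable. The normalization $\tilde T$ of $T$ in $\kappa(T')$ is homeomorphic to $T$ and $\mathbb{Q}$-factorial, and $T'\to\tilde T$ is birational. The first claim is now Zariski's main theorem. The claim on the codimension is the purity of the exceptional locus over a $\mathbb{Q}$-factorial base, see \cite[1.40]{debarre}.
\end{proof}

Call a tuple $(N_1,\dots,N_r)$ of line bundles of degree $0$ \emph{regular} if
\[
H^0(B\otimes N_i\otimes N_j^{-1})=0\quad\text{for all } i\neq j.
\]
A general tuple is regular by Raynaud's theorem \cite[Th\'eor\`eme 4.1.1]{raynaud}.

\begin{lemma}\label{lemma-isolated}
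Let $(N_i)$ be regular. Every filtered bundle with quotients $N_i^p$ is the Frobenius pullback of a filtered bundle with quotients $N_i$. If $E$ is filtered with quotients $N_i$, then $\PP(E)$ is isolated in its fibre.
\end{lemma}

\begin{proof}
We prove the first claim by induction on the length of the filtration. Let $E_{j-1}$ be filtered with quotients $N_1,\dots,N_{j-1}$. The cokernel of $F^*$ on $\mathrm{Ext}^1(N_j,E_{j-1})$ is $H^1(B\otimes N_j^{-1}\otimes E_{j-1})$. This group vanishes by regularity.

For the second claim, note that $E$ specializes to $\bigoplus N_i$. So we may assume $E=\bigoplus N_i$. The diagonal torus acts on the fibre and fixes the canonical connection. By regularity it acts trivially on the tangent space at this point. As it is linearly reductive, it acts trivially on every irreducible component through the point. The fixed connections are diagonal. Only finitely many of them are dormant, since $\Pic^0(C)$ has finite $p$-torsion.
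\end{proof}

\subsection{A second connection}

For odd $p$ the next lemma amounts to the existence of dormant opers with general branch points. This belongs to Mochizuki's theory \cite{mochizuki}, from which the finiteness argument below is taken. We deduce it from the unbranched case.

\begin{lemma}\label{lemma-second}
Let $p$ be odd and $r=2$, or let $p=2$ and $r=3$. Then there are a bundle $E$ of rank $r$ and degree $0$ and a regular tuple $(N_i)$ such that $F^*E$ has a filtration with quotients $N_i^p$ which is not preserved by the canonical connection.
\end{lemma}

\begin{proof}
\emph{The case $p=2$.} Choose a line bundle $L=N_3^2$ of degree $0$ and general effective divisors $Z_1,Z_2$ of degree $2g-2$. For $i=1,2$ choose $N_i$ with $N_i^2=L\otimes K(-Z_i)$. As $2g-2\geq g$, the triple $(N_i)$ is regular. The natural map $M:=N_1^2\oplus N_2^2\to L\otimes K$ is surjective. Its kernel is $F^*A$ for a line bundle $A$ of degree $1-g$.

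For bundles $M'$ and $E'$, duality for $F$ reads
\[
\Hom(F_*(M'\otimes K^{-1}),E')=\Hom(M',F^*E').
\]
Push out the sequence
\[
0\to F_*(F^*A\otimes K^{-1})\to F_*(M\otimes K^{-1})\to F_*L\to 0
\]
along the surjective trace map $F_*(F^*A\otimes K^{-1})\to A$. We obtain an extension $E$ of $F_*L$ by $A$, which has rank $3$ and degree $0$. We also obtain a surjection $F_*(M\otimes K^{-1})\to E$.

The corresponding map $M\to F^*E$ is the identity on $F^*A$. On the quotients it induces the unit $L\otimes K\to F^*F_*L$, which is the inclusion of a subbundle with quotient $L$. So $M$ is a subbundle of $F^*E$ with quotient $N_3^2$. If $M$ were preserved by the connection, then it would descend to a proper subbundle of $E$. The surjection above would factor through this subbundle, which is absurd.

\emph{The case $p$ odd.} Let $j\geq 0$ and let $L$ be a line bundle of degree $j+1-g$. Let $Q(L)$ be the Quot scheme of subsheaves $E\subset F_*L$ of rank $2$ and degree $0$. Its components have dimension at least
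\[
\chi(E^\vee\otimes F_*L)-\chi(\sEnd(E))=2j.
\]
A point of $Q(L)$ has an adjoint map $u:F^*E\to L$. The Wronskian of a local basis of $E$ defines an effective divisor $Z_E$ of degree $2j$. If $u$ is surjective, then $Z_E$ is the zero divisor of the second fundamental form $\ker u\to L\otimes K$. Let $Q^\circ(L)$ be the open subset where $u$ is surjective and all multiplicities of $Z_E$ are at most $p-2$.

\emph{Step 1: the map $E\mapsto Z_E$ has finite fibres on $Q^\circ(L)$.} Fix the divisor $Z_E$. The ratio of the two members of a basis of $E$ is a function $\varphi\in\kappa(C)\setminus\kappa(C)^p$. It is well defined up to $\PGL_2(\kappa(C)^p)$. Let $2s$ be its Schwarzian derivative with respect to a fixed separating variable. The poles of $s$ are bounded in terms of $Z_E$, so $s$ lies in a fixed finite-dimensional vector space.

The equation $y''+sy=0$ has the independent separable solutions $(\varphi')^{-1/2}$ and $\varphi\cdot(\varphi')^{-1/2}$. Therefore $s$ determines the class of $\varphi$, and the $p$-curvature of the equation vanishes. One entry of this $p$-curvature is $(-s)^{(p-1)/2}$ plus terms of lower degree in $s$ and its derivatives. So the affine scheme of possible $s$ has no points at infinity, and it is finite.

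Next we show that $\varphi$ and $Z_E$ determine $\PP(E)$ near each point $x$. Let $e-1\leq p-2$ be the multiplicity of $Z_E$ at $x$. In a suitable local basis, $\varphi$ vanishes at $x$ to order exactly $e$. Any other local model corresponds to a ratio
\[
(a_1\varphi+b_1)/(a_2\varphi+b_2),
\]
whose coefficients are $p$-th powers in $\cO_{C,x}$, not all vanishing at $x$. Let $v$ be the smaller of the orders of the numerator and the denominator. Then $v\in\{0,e\}$, and the multiplicity for the new model is
\[
e-1+\mathrm{ord}_x(a_1b_2-a_2b_1)-2v.
\]
The order of the determinant is divisible by $p$, whereas $2e$ is not. So this multiplicity equals $e-1$ only if the determinant is a unit, and then the two models agree.

Finally, $\PP(E)$ and $\varphi$ determine $E\subset F_*L$ up to a twist by a $p$-torsion line bundle. This proves Step 1. It follows that $Q^\circ(L)$, if non-empty, has dimension $2j$ and dominates $\mathrm{Sym}^{2j}C$.

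\emph{Step 2: $Q^\circ(L)$ is non-empty.} By twisting, this depends only on $j$. For $j=0$ it says that $C$ carries a dormant $\PGL_2$-oper, which holds for every curve, see \cite{mochizuki,jp}.

For the induction step take $E\in Q^\circ(L)$ with $Z_E$ reduced, and a point $x\notin Z_E$. As a point of $Q(L(x))$, the sheaf $E$ has Wronskian divisor $Z_E+2x$. Consider the open neighbourhood of $E$ in $Q(L(x))$ on which the Wronskian divisor has at least $2j+1$ distinct points. It has dimension at least $2j+2$. Its points with non-surjective $u$ lie in $\bigcup_{y\in C}Q^\circ(L(x-y))$, which has dimension $2j+1$. So there is a point with surjective $u$ and all multiplicities at most $2$. For $p\geq 5$ this point lies in $Q^\circ(L(x))$. The same holds for $p=3$, since a derivative never vanishes to order exactly $p-1$.

\emph{Step 3.} Take $j=g-1$ and a general $E\in Q^\circ(L)$. Then $\ker u$ and $L$ have degree $0$, and $L\otimes(\ker u)^{-1}=\cO_C(Z_E)\otimes K^{-1}$ is general in $\Pic^0(C)$. Hence $p$-th roots of $\ker u$ and $L$ form a regular pair. The second fundamental form is non-zero, so $\ker u$ is not preserved by the connection.
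\end{proof}

\subsection{Density}

The counterexample in Theorem \ref{thm3} is read off from equations computed by Ducrohet \cite{ducrohet}.

\begin{example}\label{example-supersingular}
Let $k=\overline{\FF}_2$ and let $C$ be supersingular of genus $2$. Then $C$ is given by $y^2+y=x^5+\mu^2x^3$ with $\mu$ in a finite field $\FF_q$. The moduli space of semistable bundles of rank $2$ with trivial determinant is $\PP^3$. By \cite[(4.1) and Theorem 4.2]{ducrohet}, pullback by the relative Frobenius is given, off its single base point, by
\[
R(z)=\big(\mu^4z_1^2+z_2^2:\ z_1^2:\ z_2z_3+z_1z_4:\ \mu^4z_3^2+z_4^2+\mu^2z_1^2+z_1z_2\big).
\]
So $F^*$ is the map $z\mapsto R(z_1^2:z_2^2:z_3^2:z_4^2)$. From the four quadrics one recovers in turn $z_1$, $z_2$, $z_4+\mu^2z_3$ and $(z_2+\mu^2z_1)z_3$. Hence $R$ is injective where $z_2\neq\mu^2z_1$.

Let $\Omega:=\{z_1^qz_2\neq z_1z_2^q\}$, the complement of $q+1$ planes. On $(z_1:z_2)$ the map $F^*$ acts by the fourth power followed by an element of $\PGL_2(\FF_q)$. Thus $F^*$ maps $\Omega$ injectively to itself. It preserves each of the finite sets $\Omega(\FF_{q^j})$, so every point of $\Omega$ is periodic. By \cite{ls}, every stable bundle in $\Omega$ is \'etale trivializable. The twists of these bundles by $\Pic^0(C)$ contain a dense open subset of $M^{s,2,0}_C$, and none of them is separable-stable.
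\end{example}

\begin{proof}[Proof of Theorem \ref{thm3}]
For the first claim we may assume $\cN\neq\cP$. By Lemma \ref{lemma-dichotomy}, $\cN$ has a component of codimension $1$ consisting of non-isolated points. The non-stable locus of $\cP$ has codimension at least $2$ unless $g=r=2$ and $d$ is even. In that case it has a single divisorial component. The general point of this component comes from an extension of two general line bundles of degree $0$, so it is isolated by Lemma \ref{lemma-isolated}. Hence our component of $\cN$ meets the stable locus in every case. As $Z_0$ has codimension at least $2$, the claim follows from Lemma \ref{lemma-structure}.

(i) Since $\dim M^{s,r,d}_C>g$, Rosenlicht's theorem gives a non-constant rational function $f$ on $M^{s,r,d}_C$ that is invariant under $\Pic^0(C)$. Choose an infinite finitely generated subfield of $k$ over which $C$ and $f$ are defined. Let $k_1\subset k$ be its separable closure. This field is imperfect, so $k\setminus k_1$ is infinite.

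Let $V$ be stable and projectively finite. The \'etale covers of $C$ are defined over $k_1$, and the irreducible projective representations of finite groups are defined over $\overline{\FF}_p$. So $\PP(V)$ is defined over $k_1$. The stack of its lifts to bundles of degree $d$ is smooth and non-empty, and therefore has a $k_1$-point. Thus $f(V)\in k_1$ whenever $f$ is defined at $V$. The dense set $f^{-1}(k\setminus k_1)$ then contains no projectively finite bundle, and $\cN=\cP$.

(iii) We may assume $d=0$. By Lemma \ref{lemma-dichotomy} it suffices to find a fibre containing an isolated point and a second point. Let $(p,r)\neq(2,2)$. Add general line bundles of degree $0$ to the bundle of Lemma \ref{lemma-second} to obtain a bundle $E$ of rank $r$. By Lemma \ref{lemma-isolated}, the fibre through $\PP(E)$ has an isolated point whose connection preserves the filtration. This point is different from $\PP(E)$.

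If $p=r=2$ and there is a line bundle $\eta$ of order $2$, take general $N_1,N_2$. Then $\PP(N_1\oplus N_2)$ and $\PP((N_1\otimes\eta)\oplus N_2)$ are distinct isolated points of one fibre.

(ii) Let $n$ be the denominator of $d/r$. By Theorem \ref{thm2} and part (iii), we may assume that $n\geq 2$ is prime to $p$. Let $C$ be $n$-ordinary and let $E=H^{\oplus r/n}$ be as in Example \ref{example-heisenberg}. Then $\PP(E)$ is isolated in its fibre. The diagonal matrices define a subalgebra $\pi_*\cO_D\subset\sEnd(H)$, where $\pi:D\to C$ is a cyclic \'etale cover of degree $n$. As $D$ is ordinary of genus greater than $g$, it carries a regular logarithmic $1$-form $\omega$ that does not come from $C$. View $\omega$ as a non-scalar section of $\sEnd(F^*E)\otimes K$. Adding it to the canonical connection gives another dormant connection. This is a second point of the fibre, so $\cN=\cP$ by Lemma \ref{lemma-dichotomy}.

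The last claim of the theorem is Example \ref{example-supersingular}.
\end{proof}

\end{document}
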